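\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Deformable and indefinite $\vee$-systems]{Classification of deformable and indefinite $\vee$-systems in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study logarithmic solutions of WDVV equations in three variables with arbitrary complex multiplicities. We prove that an irreducible $\vee$-system in $\C^3$ either belongs to one of eight known families, with at most $13$ covectors, or is isolated, has rational weights and lives in a real Euclidean space. This classifies all continuous families, all systems with an isotropic covector and all real systems of indefinite signature. It also proves the Feigin--Veselov freeness conjecture for them. The main tool is the positivity of a Hodge bundle attached to the $\vee$-connection.
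\end{abstract}

\maketitle

\section{Introduction}

The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations express the associativity of a multiplication defined by the third derivatives of a function. The polynomial Frobenius manifolds of Coxeter groups have almost dual solutions \cite{D} of the form
\begin{equation}\label{F}
F=\sum_{\alpha\in\A}c_\alpha\,\alpha(x)^2\log\alpha(x),
\end{equation}
where $\A$ is the root system. Veselov characterised all configurations for which \eqref{F} is a solution and called them $\vee$-systems \cite{V}. The conditions are empty in dimension two, so the classification problem starts in dimension three.

Unlike root systems, $\vee$-systems can have continuous parameters. The families $A_n(c)$ and $B_n(c)$ were found by Chalykh and Veselov \cite{CV}. Feigin and Veselov obtained further examples by restricting Coxeter systems \cite{FV07} and from exceptional Lie superalgebras \cite{FV08}. The latter show that it is natural to allow indefinite forms, isotropic covectors and complex multiplicities. Trigonometric versions of several of these families were given by Alkadhem and Feigin \cite{AF}. The known three-dimensional systems and their deformations were examined by Schreiber and Veselov \cite{SV}. Feigin and Veselov conjectured that the arrangement of any $\vee$-system is free \cite{FV18}.

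Recent progress concerns real covectors with positive multiplicities; we call such systems \emph{positive}. De Borbon, Panov and Veselov identified them with real polyhedral K\"ahler arrangements and showed that the list of \cite{SV} contains all those with at most $27$ covectors \cite{BPV}. Finiteness and rigidity were proved by de Borbon and Veselov \cite{BV}, and the bound of $186$ covectors appears in \cite{bound}. These arguments rely on positivity, and the complex case was left open in \cite{BPV}.

In this paper we make no assumption on the multiplicities, the signature or the number of covectors. The following eight arrangements in $\C^3$ carry known families:
\begin{equation}\label{list}
\begin{array}{ll}
\Delta_6,\dots,\Delta_9: & e^i\pm e^j \text{ together with none, one, two or three of the } e^i,\\
\Delta_{10}: & e^i,\ \ e^i\pm e^j,\ \ e^1+e^2+e^3,\\
\Delta_{11}: & e^i,\ \ e^1\pm e^2,\ \ e^2\pm e^3,\ \ 2e^1\pm e^2\pm e^3,\\
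\Delta_{13}: & \delta,\ \ \varepsilon_i,\ \ \varepsilon_i-\varepsilon_j,\ \ \delta\pm\varepsilon_i\qquad(\varepsilon_1+\varepsilon_2+\varepsilon_3=0),\\
\Delta'_{13}: & e^i,\ \ e^i\pm e^j,\ \ e^1\pm e^2\pm e^3.
\end{array}
\end{equation}
The first row corresponds to $A_3(c)$, $D_3(t,s)$ and $B_3(c)$. The arrangements $\Delta_{10}$ and $\Delta_{11}$ are those of \cite[Proposition 7.3]{AF}, $\Delta_{13}$ belongs to $G_3(t)$, and $\Delta_{13}'$ is a restriction of $F_4(t)$.

Our main result, Theorem \ref{main}, says that an irreducible $\vee$-system in $\C^3$ with any other arrangement is isolated and has rational weights. Moreover, in suitable coordinates its covectors and multiplicities are real and its canonical form is positive definite. Thus the known families are the only ones, and they account for all indefinite and all non-real examples.

This falls short of a complete classification. We do not enumerate the isolated Euclidean systems, we do not exclude negative multiplicities in them, and we do not treat higher dimensions.

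In section \ref{s2} we derive elementary consequences of the $\vee$-conditions. In section \ref{s3} we prove that the $\vee$-connection is rigid, reduce to rational weights, and attach a nef divisor to every indefinite system. In section \ref{s4} we recognise some small configurations. Indefinite systems are classified in section \ref{s5}. In section \ref{s6} we classify families with a fixed metric and prove the main theorem.

\section{$\vee$-systems and line arrangements}\label{s2}

Let $V=\C^3$, and let $\A\subset V^*$ be a finite set of pairwise non-proportional covectors with multiplicities $c_\alpha\in\C^*$. We assume that the \emph{canonical form} $(u,v)=\sum c_\alpha\alpha(u)\alpha(v)$ is non-degenerate, and we write $\alpha^\vee$ for the vector dual to $\alpha$. Put
$$R_\alpha=c_\alpha\,\alpha^\vee\otimes\alpha,\qquad a_\alpha=\tr R_\alpha,\qquad \Phi=\sum_\alpha R_\alpha\frac{d\alpha}{\alpha}.$$
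Then $\sum R_\alpha=I$. We call $a_\alpha$ the \emph{weight} of $\alpha$. It vanishes exactly when $\alpha$ is isotropic.

We regard the planes $H_\alpha=\ker\alpha$ as lines in $\mathbb P(V)$. A \emph{vertex} $p$ is a point lying on $m_p\ge2$ lines. It is \emph{double} if $m_p=2$ and \emph{multiple} otherwise. We use the same letter for a vector spanning $p$, and we put $R_p=\sum_{\alpha\ni p}R_\alpha$.

The configuration is a \emph{$\vee$-system} if $R_p\alpha^\vee\in\C\alpha^\vee$ whenever $p\in\alpha$, that is, if
\begin{equation}\label{kohno}
[R_\alpha,R_p]=0\qquad(p\in\alpha).
\end{equation}
This is equivalent to the flatness of $d-\kappa\Phi$ for all $\kappa$. It is also equivalent to the associativity of
$$u*v=\sum_\alpha c_\alpha\frac{\alpha(u)\alpha(v)}{\alpha(x)}\,\alpha^\vee,$$
see \cite{V,FV08}. We always assume that $\A$ is \emph{irreducible}, that is, no point lies on all lines but one. Then the $R_\alpha$ have no common proper invariant subspace.

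At a double point the two covectors are orthogonal. At a multiple point $R_p$ acts on $p^\perp$ by the scalar $a_p=\frac12\sum_{\alpha\ni p}a_\alpha$. In particular $a_p=0$ if $p$ is isotropic.

Let $D(\alpha)$ be the set of lines meeting $\alpha$ at double points, and let $d_\alpha=|D(\alpha)|$. Let $\nu_\alpha=\mu_\alpha+1$ be the number of multiple points on $\alpha$. As in \cite{BV}, we use repeatedly that all lines of $D(\alpha)$ pass through the point $\alpha^\vee$, which we call the \emph{pole} of $\alpha$. Distinct lines have distinct poles, so $|D(\alpha)\cap D(\beta)|\le1$ for $\alpha\ne\beta$.

Every line has at least three vertices. Otherwise the other lines would form two pencils, each with at least two lines, crossing at double points. Two lines would then have the same pole.

Apply the identity $I=R_\alpha+\sum_{q\in\alpha}(R_q-R_\alpha)$ to $\alpha^\vee$, and also take its trace. As in the positive case \cite{P,BV}, this gives
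\begin{equation}\label{sum}
\sum_{r\in\alpha\ \text{multiple}}(a_r-a_\alpha)=1-a_\alpha
\end{equation}
and
\begin{equation}\label{row}
\mu_\alpha a_\alpha+\sum_{\beta\in D(\alpha)}a_\beta=1,\qquad\sum_{\alpha}a_\alpha=3.
\end{equation}
An isotropic line contains its pole. By \eqref{row} it then has exactly one double point, which is this pole.

Let us fix a non-isotropic line $\alpha_0$ with pole $w$, and write $a_0,D,d,\nu$ for its data. We call the lines through $w$ \emph{axes}. Their covectors lie in the plane $\Pi\subset V^*$ annihilating $w$. The remaining lines other than $\alpha_0$ are \emph{outer}. We scale an outer covector to the form $\alpha_0+z$ with $z\in\Pi$, and treat it as a point $z$ with multiplicity $c_z$. The dual form is
$$(\alpha_0+z,\alpha_0+z')=z\cdot z'+\sigma,\qquad\sigma\neq0.$$

A multiple point $r\in\alpha_0$ corresponds to a line through the origin of $\Pi$, which we call a \emph{direction}. Let $n_r$ be the number of outer points on it. An axis either belongs to $D$ or spans a direction $r$; in the second case we denote it by $g_r$. The pole of an axis $\beta$ lies on $\alpha_0$ and corresponds to $\beta^\perp\subset\Pi$.

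A \emph{fibre} of an axis $\beta$ is a non-empty set of all outer points on a line parallel to $\beta$ which misses the origin. Fibres correspond to the vertices on $\beta$ other than $w$ and $\beta\cap\alpha_0$. Points of the same fibre are \emph{companions}.

\begin{lemma}\label{aff}
Put $\omega_r=a_r-a_0$. The following statements hold.
\begin{enumerate}
\item We have $\sum_{z\in r}c_zz=0$ and $\omega_r=\sigma\sum_{z\in r}c_z$. Hence $n_r\ge2$, and $\omega_r\ne0$ if $n_r=2$.
\item The sum of $c_z\,z\cdot\beta$ over a fibre of $\beta$ is zero. Hence a point of a fibre which is not orthogonal to $\beta$ has a companion with the same property.
\item If $\{z,z'\}$ is a fibre of $\beta$, then $a_\beta=(c_z+c_{z'})(z\cdot z'+\sigma)$.
\item Let $w$ be multiple and $\beta\in D$. If $r$ is not the pole of $\beta$, then $n_r\le\mu_\beta$. If $r$ is the pole of $\beta$ and $g_r$ exists, then $D(g_r)=\emptyset$.
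\item If $\omega_r\ne0$ for some non-isotropic $r$, then $d\le\nu$. This holds if $a_0\ne\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) are components of the $\vee$-conditions for $\alpha_0$ and $\beta$.

In (3) let $q$ be the vertex. The $\alpha_0$-components of the conditions for the two outer lines are $a_q=a_z+c_{z'}(z\cdot z'+\sigma)$ and $a_q=a_{z'}+c_z(z\cdot z'+\sigma)$. It remains to add them.

The first part of (4) follows from (2). In the second part the pole of $g_r$ is the double point $\beta\cap\alpha_0$, while $\beta$ and $\alpha_0$ meet $g_r$ at multiple points.

For (5) choose a vector $z_r$ on each direction. The function $\beta\wedge z$ is constant on fibres. So by (2) every $\beta\in D$ is a zero of
\begin{equation}\label{neu}
\sum_r\omega_r\,\frac{z_r\cdot\beta}{\beta\wedge z_r}.
\end{equation}
This is a rational function on $\mathbb P(\Pi)$. Its poles are simple and are the non-isotropic $r$ with $\omega_r\neq0$, which gives the bound. At most two directions are isotropic, and they have $\omega_r=-a_0$. Therefore the last assertion follows from \eqref{sum}.
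\end{proof}

We also need to control the most degenerate vertices.

\begin{lemma}\label{zero}
If $R_p=0$, then $m_p=4$.
\end{lemma}

\begin{proof}
The squares of three non-proportional linear forms are independent, so $m_p\ge4$. Suppose that $m_p\ge5$.

The contribution of the lines through $p$ to $(u*v,v')$ vanishes when one of the arguments is $p$ or $x$. Hence it equals $\psi(x)\,n(u)n(v)n(v')$, where $n=\det(p,x,\cdot)$. The function $\psi$ on $V/p$ is homogeneous of degree $-4$ and has a pole on each of the $m_p$ lines.

Let $\circ$ be the product defined by the other lines. Associativity of $*$ gives
$$\psi\,n(u)^2\,n(p\circ p)=(p\circ u,p\circ u)-(p\circ p,u\circ u).$$
Put $x=p+y$. The right-hand side is holomorphic at $y=0$. Therefore $n(p\circ p)$ vanishes on the $m_p$ planes and has order at least $5$ in $y$. So both sides have order at least $3$.

Let $T$ be the value of $\circ$ at $x=p$. It is a commutative product with unit $p$, and the canonical form is invariant for it. Expanding $1/\gamma(p+y)$, we find that the cubic term of $n(p\circ p)$ and the quadratic term of the right-hand side are
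$$\det(p,y,T(y,y))\qquad\text{and}\qquad(T(u,y),T(u,y))-(T(y,y),T(u,u)).$$
Both vanish. By polarisation, the vanishing of the second expression means that $T$ is associative. The vanishing of the first means that the algebra is not generated by one element. The only such algebra of dimension three is $\C[s,t]/(s,t)^2$, and it is not Frobenius.
\end{proof}

\section{Rigidity and Hodge structures}\label{s3}

For a tuple of operators $(N_\alpha)_{\alpha\in\A}$ we write $N_p=\sum_{\alpha\ni p}N_\alpha$. Let $\mathcal L$ be the linear space of tuples such that $N_\alpha$ vanishes on $H_\alpha$ and $N_pH_\alpha\subset H_\alpha$ for all $p\in\alpha$. It depends only on the arrangement and contains $R=(R_\alpha)$.

The next lemma adapts an argument of de Borbon and Veselov \cite[Proposition 6.6]{BV} to complex arrangements.

\begin{lemma}\label{inj}
An element of $\mathcal L$ is determined by the traces $\tr N_\alpha$.
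\end{lemma}

\begin{proof}
Let $N_\alpha=n_\alpha\otimes\alpha$ be traceless, and let $S$ be the set of lines with $n_\alpha\ne0$. Each $N_p$ induces zero on $V/p$. At most three non-zero nilpotent operators on a plane with distinct kernels are linearly independent. Hence $n_\alpha\in\C p$ whenever $p\in\alpha$ lies on at most three lines of $S$. So a line of $S$ has at most one such vertex.

Suppose that $S\ne\emptyset$. It is not a pencil, since every line has at least three vertices. It is not a pencil with one extra line, since the extra line would have two such vertices. For any other $S$, Hirzebruch's inequality \cite{Hi} says that $S$ has at least $|S|$ double and triple points in total. Again some line has two of them.
\end{proof}

Let $Z$ be the space of tuples $\Psi_\alpha=[R_\alpha,X_\alpha]$, $X_\alpha\in\End V$, such that
$$[\Psi_\alpha,R_p]+[R_\alpha,\Psi_p]=0\qquad(p\in\alpha).$$
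Let $\mathcal T$ be its quotient by the tuples $[R_\alpha,U]$, $U\in\End V$. Transposition with respect to the canonical form splits $\mathcal T$ into symmetric and skew parts $\mathcal T^\pm$.

For $\Psi\in Z$ the covectors $v_\alpha=\alpha\circ X_\alpha|_{H_\alpha}$ depend only on $\Psi$. Applying the defining relation to $y\in H_\alpha$ we get
\begin{equation}\label{star}
v_\alpha(R_py-a_py)+\alpha(\Psi_py)=0,
\end{equation}
where $a_p$ is replaced by $a_\alpha$ if $p$ is double. Let us call a collection $v_\alpha\in H_\alpha^*$ \emph{admissible} if for each multiple point $p$ there is $p'\in V$ with $v_\alpha(p)=\alpha(p')$ for all $\alpha\ni p$. These are the first order deformations of the arrangement which keep its incidences.

\begin{lemma}\label{adm}
The collection $v$ associated with $\Psi\in Z$ is admissible.
\end{lemma}

\begin{proof}
If $a_p\ne0$, put $y=p$ in \eqref{star}. Let $a_p=0$. Then the same substitution gives $\Psi_pp\in\C p$. Applying this to the transposed tuple, we see that $\Psi_p$ preserves $p^\perp$.

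Suppose that $R_p\neq0$. Then $p$ is isotropic and $R_py=t(p,y)p$ with $t\ne0$. Modulo $p$ we have $\Psi_py=\lambda y+(p,y)p''$ for some $\lambda$ and $p''$. Also $H_\alpha\ne p^\perp$, since the pole of an isotropic line is double. So \eqref{star} gives $v_\alpha(p)=-\alpha(p'')/t$.

Suppose that $R_p=0$. Then $\Psi_p$ commutes with all $R_\alpha$, $\alpha\ni p$, so it is scalar on $p^\perp$ and on $V/p$. The vector $\Psi_pp=\sum c_\alpha v_\alpha(p)\alpha^\vee$ lies in $p^\perp\cap\C p$. This intersection is zero unless $p$ is isotropic. If $p$ is isotropic, the two scalars agree and vanish because $\tr\Psi_p=0$. In both cases $\sum c_\alpha v_\alpha(p)\alpha=0$. By Lemma \ref{zero} the solutions $(v_\alpha(p))$ of this equation form a plane. It coincides with the plane of solutions $(\alpha(p'))$, $p'\in V$.
\end{proof}

Let $X$ be the blow-up of $\mathbb P(V)$ at the multiple points. We denote the class of a line by $H$, the exceptional curves by $E_p$, and the strict transforms of the lines by $L_\alpha$.

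\begin{lemma}\label{skew}
Up to a collection $\alpha\circ U|_{H_\alpha}$ with $U\in\End V$, any admissible $v$ comes from a skew element of $Z$.
\end{lemma}

\begin{proof}
Cover $X$ by small open sets $X_i$. Choose $U_i\in\End V$ such that $\alpha\circ U_i=v_\alpha$ on $H_\alpha$ if $X_i$ meets $L_\alpha$, and $U_ip=p'$ if $X_i$ meets $E_p$. Then
$$C_{ij}=\sum_\alpha\frac{\alpha(U_ix-U_jx)}{\alpha(x)}R_\alpha$$
is holomorphic on $X_i\cap X_j$. It is a cocycle of symmetric operators, it commutes with $\Phi$, and $C_{ij}x=U_ix-U_jx$.

Since $H^1(X,\mathcal O)=0$, we have $C_{ij}=C_i-C_j$ with $C_i$ holomorphic and symmetric. The sections $U_ix-C_ix$ of $V\otimes\mathcal O(H)$ glue to a global section $Ux$.

The forms $[\Phi,C_i]$ glue to a global skew logarithmic form $\Psi$ on $X$. Hence $\Psi=\sum\Psi_\alpha\,d\alpha/\alpha$ with constant $\Psi_\alpha$, equal to $[R_\alpha,C_i]$ along $L_\alpha$. From $\Phi\wedge\Phi=0$ we get $\Phi\wedge\Psi+\Psi\wedge\Phi=0$, that is, $\Psi\in Z$. Its associated covector takes at $x\in H_\alpha$ the value $\alpha(C_ix)=v_\alpha(x)-\alpha(Ux)$.
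\end{proof}

Let $\rho_\kappa$ be the monodromy representation of $d-\kappa\Phi$. Meridians act as $I+2\pi i\kappa R_\alpha+O(\kappa^2)$, so $\rho_\kappa$ is irreducible for small $\kappa\ne0$.

\begin{proposition}\label{rigid}
We have $\mathcal T=0$, and the arrangement is projectively rigid.
\end{proposition}

\begin{proof}
Let $\Psi\in Z$ be symmetric. By Lemmas \ref{adm} and \ref{skew} there are a skew $\Psi'\in Z$ and $U\in\End V$ such that $\Psi-\Psi'-[R,U]$ has $v=0$. This tuple is traceless and lies in $\mathcal L$ by \eqref{star}. So it vanishes by Lemma \ref{inj}. Taking the symmetric part, we obtain $\mathcal T^+=0$.

For small $\kappa\neq0$ the cohomology of the local system $\End\rho_\kappa$ on the projective complement is computed by logarithmic forms with constant coefficients \cite{STV}. This identifies $\mathcal T$ with the classes in $H^1$ which are trivial on meridians. These form the intersection cohomology group $IH^1(\mathbb P^2,\End\rho_\kappa)$.

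By the hard Lefschetz theorem for semisimple local systems \cite{Mo07}, multiplication by $H$ is an isomorphism $IH^1\to IH^3$. Equivalently, the intersection form on a general line is non-degenerate on $\mathcal T$. By the residue formula this form is a non-zero multiple of $\sum_\alpha\tr(R_\alpha[X_\alpha,X'_\alpha])$. Transposition changes its sign, so $\mathcal T^-$ is isotropic. Hence $\mathcal T=\mathcal T^-=0$.

Now Lemma \ref{skew} shows that every admissible $v$ is induced by an element of $\End V$, which gives rigidity.
\end{proof}

Let $K\subset\C^{\A}$ be the smallest subspace defined over $\mathbb Q$ which contains $a=(a_\alpha)$. For $b\in K$ put $h(b)=\frac13\sum b_\alpha$.

\begin{proposition}\label{lin}
There is a linear map $b\mapsto R(b)$ from $K$ to $\mathcal L$ with $\tr R_\alpha(b)=b_\alpha$. For generic $b$ the operators $R_\alpha(b)/h(b)$ are those of a $\vee$-system with the same arrangement as $\A$.
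\end{proposition}

\begin{proof}
Let $Y$ be the Zariski closure of $\{\rho_\kappa:\kappa\in\C\}$ in the representation variety. It is irreducible. On $Y$ each meridian differs from $I$ by an operator of rank at most one, and the local group at each multiple point fixes a non-zero vector. The determinants of the meridians map $Y$ dominantly to the torus $\exp(2\pi iK)$.

Monodromy identifies small tuples satisfying \eqref{kohno} with representations close to the trivial one \cite{Ha}. Take a neighbourhood in $Y$ of $\rho_\kappa$, with $\kappa\ne0$ small, and divide the corresponding tuples by $\kappa$. We get tuples $R'$ of rank one operators which are close to $R$ and satisfy \eqref{kohno}. Their traces are Zariski dense in $K$.

The kernels of the $R'_\alpha$ have the incidences of $\A$. By Proposition \ref{rigid} we may conjugate $R'$ into $\mathcal L$. Lemma \ref{inj} now gives the linear map, and all $R(b)$ satisfy \eqref{kohno} by density.

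Since $\mathcal T=0$, rank one solutions of \eqref{kohno} close to $R$ are determined up to conjugacy by their traces. So $R'$ is conjugate to its transpose. Thus it is self-adjoint for a non-degenerate bilinear form, which is symmetric by Schur's lemma since $\dim V$ is odd.

The existence of a non-zero symmetric form with this property is a closed condition on $b$, so it holds on all of $K$. For generic $b$ the tuple $R(b)$ is irreducible with non-zero entries. Then the form is non-degenerate and $\sum R_\alpha(b)=h(b)I\neq0$, which gives a $\vee$-system.
\end{proof}

\begin{proposition}\label{hodge}
Suppose that the weights are rational. Then $V$ has a real structure for which all $R_\alpha$ and the canonical form are real. If this form is indefinite, then there are a point $w\in\mathbb P(V)$ and a sign $s=\pm1$ such that the class
$$\xi=s\Big(\sum_\alpha\epsilon_\alpha a_\alpha L_\alpha+\sum_p\epsilon_pa_pE_p-H\Big)$$
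is nef and $\xi\cdot H>0$. Here
\begin{itemize}
\item $\epsilon_\alpha=1$ if $sa_\alpha>0$ and $w$ is the pole of $\alpha$, or if $sa_\alpha<0$ and $w\notin\alpha$;
\item $\epsilon_p=1$ if $sa_p>0$ and $(w,p)=0$, or if $sa_p<0$ and $w\ne p$;
\end{itemize}
and $\epsilon_\alpha,\epsilon_p$ are zero otherwise.
\end{proposition}

\begin{proof}
Let $\kappa\ne0$ be small and rational. After a twist by a character of finite order, $\rho_\kappa$ descends to the projective complement. It is irreducible and quasi-unipotent at infinity. By Proposition \ref{rigid} it is rigid with fixed local monodromy. By the theorem of Simpson and Mochizuki such a local system underlies a polarised complex variation of Hodge structure \cite{Si92,Mo06}, see also \cite{LS}.

Normalise the invariant Hermitian forms at a base point and pass to a limit along a sequence $\kappa\to0$. We get a non-zero Hermitian form for which all $R_\alpha$ are self-adjoint. It is non-degenerate by irreducibility. Comparing it with the canonical form gives an antilinear map commuting with all $R_\alpha$. Its square is a real scalar, which is positive since $\dim V$ is odd. After rescaling, this map is the required real structure, and the two forms are proportional on real vectors.

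Suppose that they are indefinite. Then for small $\kappa$ in our sequence at least two Hodge numbers are non-zero. Replacing $\kappa$ by $-\kappa$ replaces the variation by its dual. So we may assume that the smallest step $\mathcal F$ of the Hodge filtration has rank one. It is generated by a homogeneous polynomial vector $f$ of some degree $k$ with coprime components.

We use two standard facts.
\begin{itemize}
\item The parabolic first Chern class of $\mathcal F$, defined by the growth of the Hodge norm, is nef \cite{Br}. Its degree is positive unless $\mathcal F$ is flat, which irreducibility excludes.
\item Let $t=0$ be a boundary divisor. Near its general point a holomorphic section of the trivial bundle has norm $|t|^{-\lambda}$ up to logarithms \cite{Si90}. Here $\lambda$ is the largest eigenvalue of the residue of $\kappa\Phi$ occurring in the non-zero value of the section at $t=0$.
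\end{itemize}
Under $x\mapsto tx$ the norm of $f$ is multiplied by $|t|^{k-\kappa}$. So the parabolic degree is $-k+O(\kappa)$, which forces $k=0$. Thus $f=w$ is constant, and the class is $\kappa H-\sum\lambda_\alpha L_\alpha-\sum\lambda_pE_p$.

The residue $\kappa R_\alpha$ has eigenvalues $\kappa a_\alpha$ on $\alpha^\vee$ and $0$ on $H_\alpha$. The residue $\kappa R_p$ has eigenvalues $\kappa a_p$ on $p^\perp$ and $0$ on $p$. Hence the class equals $|\kappa|\xi$ with $s=-\operatorname{sign}\kappa$.
\end{proof}

\section{Small configurations}\label{s4}

In this section and the next the weights are rational, so the system is real. We use the notation of Lemma \ref{aff}.

\begin{lemma}\label{two}
If some line $\alpha_0$ has $\nu\le2$, then the arrangement is one of $\Delta_6,\dots,\Delta_9$.
\end{lemma}

\begin{proof}
Let $\alpha_0$ be isotropic, so that $D=\{\beta\}$. By irreducibility there are two multiple points $r,r'$ on $\alpha_0$. A line $\gamma\ne\alpha_0$ through $r$ does not have its pole on $\alpha_0$. So it meets at most one line through $r'$ at a double point. Every other line through $r'$, except $\alpha_0$, must meet it on $\beta$. Hence $r'$ is a triple point, and similarly so is $r$. We get $\Delta_6$.

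Let $\alpha_0$ be non-isotropic. Irreducibility excludes $\nu=0$. If $\nu=1$, then by Lemma \ref{aff}(2) the only direction is the pole of each $\beta\in D$. So $d\le1$ and $\A$ is reducible. Thus there are two directions $r,r'$.

By Lemma \ref{aff}(2) each $\beta\in D$ matches the points of $r$ bijectively with those of $r'$. Two matchings differ by a real dilation preserving a finite set. So $d\le2$, and both sets are centrally symmetric if $d=2$. Unmatched points $z\in r$, $z'\in r'$ give a double point. This happens for at most one $z'$, since the pole of an outer line is not on $\alpha_0$. Hence $n_{r'}\le d+1$. It follows that $d\ge1$ and $n_r=n_{r'}=2$.

If $d=2$ we get $\Delta_7$, $\Delta_8$ or $\Delta_9$, according to the number of axes $g_r,g_{r'}$. Let $d=1$. If $g_r$ existed, a line $z'\in r'$ would meet both $g_r$ and an unmatched $z\in r$ at double points. Its pole would then be $r\in\alpha_0$. So neither $g_r$ nor $g_{r'}$ exists, and we get $\Delta_6$.
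\end{proof}

\begin{lemma}\label{hex}
Let $\alpha_0$ be non-isotropic with $\nu=d=3$. Suppose that two lines of $D$ have multiple poles and that $\mu_\beta=2$ for some $\beta\in D$. Then the arrangement is $\Delta_{10}$, $\Delta_{11}$ or $\Delta_{13}$.
\end{lemma}

\begin{proof}
Let $\beta_1,\beta_2$ have poles $r_1,r_2$. Each of them matches the points of the other two directions. So all $n_r$ are equal, and they equal $2$ by Lemma \ref{aff}(4). We can label the points as $z_i,\rho z_i\in r_i$ so that $\beta_1=z_2-z_3$ and $\beta_2=z_1-z_3$. Then the products $z_i\cdot z_j$, $i\ne j$, have a common value $\tau$. It is non-zero because the directions are distinct.

The points $z_i$ are not collinear, so $\sum\lambda_iz_i=0$ with $\sum\lambda_i=1$ and $\lambda_i\neq0$. This gives $\lambda_i(z_i\cdot z_i-\tau)=-\tau$. By Lemma \ref{aff}(1),(2) the multiplicities of $z_i$ and $\rho z_i$ are $C\lambda_i$ and $-C\lambda_i/\rho$ for some constant $C$.

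The function \eqref{neu} is non-constant and has three zeros, so no direction is isotropic. The multiplicities just found show that $z_1-z_2$ is a zero. Hence it is the third line of $D$.

Suppose that $g_k=g_{r_k}$ exists, and let $\{i,j,k\}=\{1,2,3\}$. This axis must match $z_i$ with $\rho z_j$, and $z_j$ with $\rho z_i$. So $\rho=-\lambda_j/\lambda_i=-\lambda_i/\lambda_j$, that is,
\begin{equation}\label{gk}
\rho=-1,\qquad\lambda_i=\lambda_j.
\end{equation}
If all three $g_k$ exist we get $\Delta_{13}$. Assume now that some $g_i$ is absent.

We claim that $\rho\tau+\sigma\ne0$. Applying $R_{r_i}$ to the vector dual to $z_i$ gives $a_{r_i}=C(1-\rho)\tau(\lambda_i-1)$. If $\sigma=-\rho\tau$, then $\omega_{r_j}=C(1-\rho)\tau\lambda_j$ for all $j$. Hence $a_0=-C(1-\rho)\tau=-\sum\omega_{r_j}$, which contradicts \eqref{sum}.

So for $i\ne j$ the lines $z_i$ and $\rho z_j$ are not orthogonal, and a third line passes through their intersection. Either it is $g_k$, or one of $z_k,\rho z_k$ is collinear with $z_i$ and $\rho z_j$. Put $\rho_i=\lambda_i/(\lambda_i-1)$. Then for all $i\neq j$
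\begin{equation}\label{cover}
g_k\text{ exists},\quad\text{or}\quad\rho_j=\rho,\quad\text{or}\quad\rho_i=\rho^{-1}.
\end{equation}

Suppose that no $g_k$ exists. If $\rho=-1$, then two of the $\lambda_i$ equal $1/2$ and the third vanishes, which is impossible. If $\rho\neq-1$, then \eqref{cover} forces all $\rho_i$ to equal $\rho$ or all to equal $\rho^{-1}$. So $\lambda_i=1/3$ and we get $\Delta_{10}$.

Conditions \eqref{gk} and \eqref{cover} exclude the existence of exactly two $g_k$. If only $g_3$ exists, they give $\lambda=(\frac14,\frac14,\frac12)$, which is $\Delta_{11}$.
\end{proof}

\begin{lemma}\label{oct}
If $a_0\ne0,1$, $d\ge3$ and $\nu\ge4$, then at most one $\beta\in D$ has $\mu_\beta=2$.
\end{lemma}

\begin{proof}
Suppose that $\beta,\beta'$ are two such axes. Then all $n_r=2$. A point whose direction is the pole of neither axis lies in one of the two multiple fibres of each. There are at most four such points. So $\nu=4$, the poles of $\beta,\beta'$ are directions, and the outer points are $\pm z_1,\dots,\pm z_4$, where
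$$z_1=f+te,\quad z_2=e+sf,\quad z_3=e+f,\quad z_4=e-f,\qquad\beta=f,\quad\beta'=e.$$
Here $s,t\ne\pm1$, $st\ne1$ and $z_1\cdot f=z_2\cdot e=0$. Thus $e\cdot e=-sk$ and $f\cdot f=-tk$, where $k=e\cdot f\ne0$. Let $c_i$ be the multiplicity of $\pm z_i$.

Consider a third axis $\beta''\in D$. The possible companions of $z_3$ for it are $-z_1$ and $-z_2$, and those of $z_4$ are $z_1$ and $-z_2$.

If $z_4$ has no companion, then $z_4\cdot\beta''=0$, and so $z_3$ has one. This is impossible, since
$$z_4\cdot(z_1+z_3)=k(1+t)(1-s),\qquad z_4\cdot(z_2+z_3)=k(1+s)(t-1).$$
Symmetrically, $z_3$ has a companion. Up to exchanging $\beta$ and $\beta'$, the fibres of $\beta''$ are therefore $\pm\{z_3,-z_1\}$ and $\pm\{z_4,-z_2\}$. They are parallel only if $(1+t)(s-1)=4$.

Lemma \ref{aff}(2) for these fibres and for the fibre $\{z_2,z_3,z_4\}$ of $\beta$ gives
$$c_1(1-st)=-2c_3,\quad c_2(1-st)=-2c_4,\quad c_2(1-st)+c_3(1-t)+c_4(1+t)=0.$$
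Hence $c_3=c_4$ and $c_1=c_2$. By Lemma \ref{aff}(3), $a_{\beta''}=(c_1+c_3)(\sigma\pm k(1-st))$ for both signs, so $a_{\beta''}=0$. But $D(\beta'')=\{\alpha_0\}$, so \eqref{row} gives $a_0=1$.
\end{proof}

Melchior's inequality \cite{Me} says that a real arrangement which is not a pencil has at least $3+\sum(m_q-3)$ double points, where the sum is over multiple points. For an axis $\beta$ let $j_\beta$ be the number of outer lines in $D(\beta)$. Let $e_\beta$ be the sum of $m_q-3$ over its multiple fibres.

\begin{lemma}\label{mel}
Suppose that $w$ is multiple and that no two outer lines meet at a double point. Let $u$ be the number of directions $r$ for which $g_r$ does not exist. Then $\sum_\beta e_\beta\le2u$, and every axis satisfies
$$2\mu_\beta\ge2\nu-\min(j_\beta,2)-e_\beta.$$
\end{lemma}

\begin{proof}
Let $n=\sum n_r$. There are at most $d+n$ double points. We have $m_w=d+\nu-u$ and $\sum_{r\in\alpha_0}(m_r-3)=n-\nu-u$. So Melchior's inequality gives the first claim.

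The number $2\mu_\beta+j_\beta+e_\beta$ equals $n$ if $\beta\in D$, and $n-n_r+2$ if $\beta=g_r$. The $j_\beta$ outer lines of $D(\beta)$ belong to one direction, which differs from $r$ in the second case. Hence this number is at least $2\nu+\max(j_\beta-2,0)$.
\end{proof}

\section{Indefinite $\vee$-systems}\label{s5}

Suppose that the canonical form is indefinite, and take $w,s,\xi$ from Proposition \ref{hodge}. In view of Lemma \ref{two} we assume in the next three propositions that $\mu_\alpha\ge2$ for all $\alpha$. Note that $L_\alpha^2=-\mu_\alpha$, and that distinct curves $L_\alpha,L_\beta$ meet exactly when $\beta\in D(\alpha)$.

\begin{proposition}\label{plus}
If $s=1$, then the arrangement is $\Delta_{10}$, $\Delta_{11}$ or $\Delta_{13}$.
\end{proposition}

\begin{proof}
Since $\xi\cdot H>0$, the point $w$ is the pole of a line $\alpha_0$ of weight $A>1$. For a direction $r$ let $P_r$ and $-N_r$ be the sums of the positive and of the negative weights of its outer lines. Put $\delta_r=A-a_r$. The inequality $\xi\cdot E_r\ge0$ reads $\delta_r\ge N_r$. Setting $a_{g_r}=0$ if $g_r$ is absent, we get
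$$P_r+a_{g_r}=A-2\delta_r+N_r\le A-\delta_r.$$

Let $\beta\in D$ have a multiple pole $r$. If $g_r$ exists, then either $w$ is double and $g_r\in D(\beta)$, or $a_{g_r}>0$ by Lemma \ref{aff}(4) and \eqref{row}. So \eqref{row} gives
\begin{equation}\label{y1}
-a_\beta\le(2A-1-\delta_r)/\mu_\beta.
\end{equation}
If the pole of $\beta$ is not multiple, then
\begin{equation}\label{y2}
-a_\beta\le(A-1)/\mu_\beta.
\end{equation}
Indeed, either $D(\beta)=\{\alpha_0\}$, or $D(\beta)=\{\alpha_0,\beta'\}$ and $D(\beta')=\{\alpha_0,\beta\}$. In the second case the two equations \eqref{row} make both weights negative.

We compare these bounds with $-\sum_Da_\beta=(\nu-1)A-1\ge2A-1$. If $d\le2$, then $d=2$, both poles are multiple, both axes have $\mu_\beta=2$, and $\delta_r=0$ at the poles. Then $w$ is multiple and $n_r=2$, which contradicts Lemma \ref{aff}(1). So $3\le d\le\nu$.

If $\nu\ge4$, then Lemma \ref{oct} gives
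$$-\sum_Da_\beta\le(2A-1)\Big(\frac12+\frac{\nu-1}3\Big)<(\nu-1)A-1.$$
Hence $\nu=d=3$ and $-\sum_Da_\beta=2A-1$. By \eqref{y1} and \eqref{y2} at least two poles are multiple. Since $\sum\delta_r=A-1>0$, the same bounds show that some $\mu_\beta=2$. So Lemma \ref{hex} applies.
\end{proof}

Now let $s=-1$. If $w$ is the pole of a line of negative weight, denote this line by $\alpha_0$ and its weight by $-A$. Otherwise put $A=0$. In both cases we call the lines through $w$ axes and denote their number by $m$.

Divide the other lines, except $\alpha_0$, into the set $\mathcal P$ of lines of positive weight and the remaining set $\mathcal N$. Let $P$ and $-N$ be their total weights. A subscript $q$ restricts these sums to the lines through a vertex $q$, and a subscript $\beta$ restricts them to $D(\beta)$. Intersecting $\xi$ with $H$ and with $E_q$, $q\ne w$, we get
\begin{equation}\label{nef}
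P<1+A,\qquad\epsilon_qa_q\ge P_q\ \ (q\notin\alpha_0),\qquad N_r+P_r\le A+a_{g_r}\ \ (r\in\alpha_0).
\end{equation}

Note that $a_q\le0$ if $q\ne w$ and $\epsilon_q=0$. For $\gamma\in\mathcal P$ equation \eqref{sum} gives
$$\xi\cdot L_\gamma=\sum_{q\in\gamma}(1-\epsilon_q)a_q-P_\gamma.$$
Hence \emph{no two lines of $\mathcal P$ meet at a double point}.

For $\gamma\in\mathcal N$ equations \eqref{sum} and \eqref{row} give
$$\xi\cdot L_\gamma=\sum_{q\in\gamma}(1-\epsilon_q)a_q+\sum_{\beta\in D(\gamma)\setminus\mathcal P}a_\beta-1.$$
The pole of $\gamma$ is not $w$, so $D(\gamma)$ contains at most one axis. Hence \emph{$D(\gamma)$ contains an axis of weight at least $1$}.

Let us call an axis $\beta$ \emph{heavy} if $l=|D(\beta)\cap\mathcal N|>0$. Then $a_\beta\ge1$. Add the equations \eqref{row} of these $l$ lines. A line of $\mathcal P$ occurs in at most one of them. If all $l$ lines have $\mu\ge k$, we obtain
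\begin{equation}\label{heavy}
kN_\beta<l(a_\beta-1)+1+A.
\end{equation}
We can always take $k=2$. If $a_\beta>1$, then $d_\beta\le\mu_\beta+1$ by Lemma \ref{aff}(v). So in \eqref{heavy} we may replace $l$ by $\mu_\beta+1$, and by $\mu_\beta$ if $D(\beta)$ contains $\alpha_0$ or an axis. If $D(\beta)$ contains neither, then $\mu_\beta a_\beta\le1+N_\beta$, and \eqref{heavy} gives
\begin{equation}\label{gheavy}
\beta\text{ is heavy only if }A>1.
\end{equation}

\begin{proposition}\label{Azero}
The case $s=-1$, $A=0$ does not occur.
\end{proposition}

\begin{proof}
Since $P<1$, the axes have total weight greater than $2$. A single axis would have to be heavy, contrary to \eqref{gheavy}. If $m=2$, let $\beta$ be the axis of larger weight. Then \eqref{row} and \eqref{heavy} give
$$\mu_\beta a_\beta<a_\beta-1+\tfrac12(\mu_\beta(a_\beta-1)+1),$$
which is impossible for $\mu_\beta\ge2$. So $w$ is multiple, and $\mathcal N=\emptyset$ by \eqref{gheavy}.

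By \eqref{nef} every vertex lies on an axis. Each axis has weight at most $1/2$, so $m\ge5$.

Let $\ell\in\mathcal P$ be the line with pole $w$, if there is one. For an axis $\beta$ put $j=|D(\beta)\setminus\{\ell\}|$ and $j'=\min(j,2)$. We claim that $2\mu_\beta\ge m-j'$.

If $\ell$ exists, apply Lemma \ref{mel} to it. We have $u=0$ and $m=d_\ell+\nu_\ell\le2\nu_\ell$, and the claim follows. Otherwise there are at most $n=|\mathcal P|$ double points. Melchior's inequality then gives $n\ge m+\sum_{q\neq w}(m_q-3)$, while
$$n=2\mu_\beta+j+\sum_{q\in\beta,\,q\ne w}(m_q-3).$$
If $j\ge3$, the pole of $\beta$ is a vertex off $\beta$ of multiplicity at least $j+1$. This proves the claim.

The $j$ lines have $\mu=m-2$ and weight $(1-a_\beta)/(m-2)$. Hence
$$(m-j')a_\beta\le2-\frac{2j'(1-a_\beta)}{m-2},\quad\text{that is,}\quad(ma_\beta-2)\Big(1-\frac{j'}{m-2}\Big)\le0.$$
So every axis has weight at most $2/m$, a contradiction.
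\end{proof}

\begin{proposition}\label{minus}
If $s=-1$ and $A>0$, then the arrangement is $\Delta_{10}$, $\Delta_{11}$ or $\Delta_{13}$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{aff} for $\alpha_0$. Let $G$ be the total weight of the axes $g_r$. Equations \eqref{row} give
\begin{equation}\label{S}
S:=\sum_{\beta\in D}a_\beta=1+(\nu-1)A\ge1+2A,\qquad N-P=(\nu-2)A-2+G.
\end{equation}

\emph{Step 1: bounds for the weights.} Suppose that $w$ is not multiple. If $d=1$, then \eqref{nef} gives $S\le A+\frac12$. If $d=2$, the equations \eqref{row} of the two axes give $S\le1+A$. Both contradict \eqref{S}, so $w$ is multiple.

Some direction is neither $r$ nor the pole of $g_r$, so $\mu_{g_r}\ge3$. Hence $a_{g_r}\le\frac13$ unless $g_r$ is heavy. It is not heavy if $A\le1$, by \eqref{gheavy}, or if $r$ is the pole of a line of $D$, by Lemma \ref{aff}(4).

For $\beta\in D$ we have $\mu_\beta a_\beta=1+A+N_\beta-P_\beta$. An outer line has $\nu_\gamma\ge\max(m-1,d)$, so we can take $k=3$ in \eqref{heavy} if $m\ge5$ or $d\ge4$. From \eqref{nef} and \eqref{heavy} we get
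\begin{align}
a_\beta&\le(1+A)/\mu_\beta&&\text{if $\beta$ is not heavy},\label{b0}\\
a_\beta&\le(\tfrac43+2A)/\mu_\beta&&\text{always},\label{b1}\\
a_\beta&<3(1+A)/\mu_\beta-1&&\text{if $\beta$ is heavy},\label{b2}\\
a_\beta&<2(1+A)/\mu_\beta-\tfrac12&&\text{if $\beta$ is heavy, and $m\ge5$ or $d\ge4$}.\label{b3}
\end{align}
In particular a heavy $\beta$ requires $A>\frac13$, and in the situation of \eqref{b3} it requires $A>\frac12$.

\emph{Step 2: $3\le d\le\nu$.} Let $d\le2$. Comparing \eqref{b0}--\eqref{b2} with \eqref{S}, we find that $d=2$, $\nu=3$, and both axes are heavy with $\mu_\beta=2$. Their equations give $N\ge2A$. Their poles are two of the three directions, so no $g_r$ has a multiple pole and $G\le1$. Then \eqref{S} gives $P\ge1+A$, contrary to \eqref{nef}.

Let $d>\nu$, so that $d\ge4$. By Lemma \ref{aff}(v) we have $A=1$, and $a_r=-1$ for some $r$. Then \eqref{nef} gives $P_r=0$ and $N_r=1+a_{g_r}$. So all outer lines through $r$ lie in $D(\beta)$ for a heavy axis $\beta$ with pole $r$. By \eqref{gheavy} this axis is in $D$. Hence $a_{g_r}\ge0$ and $N_\beta\ge1$. But \eqref{heavy} gives
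$$3N_\beta<\mu_\beta(a_\beta-1)+2\le N_\beta+2,$$
a contradiction.

\emph{Step 3: estimates for $\mathcal N=\emptyset$ and $A<\frac12$.} In this situation Lemma \ref{mel} applies, and $m=d+\nu-u$. By \eqref{nef} every vertex off $\alpha_0$ lies on an axis. So an outer line $\gamma\in D(\beta)$ has
\begin{equation}\label{outer}
a_\gamma=(1-a_\beta)/\mu_\gamma,\qquad\mu_\gamma\le\min(m-1,2\nu-2).
\end{equation}
An outer line without double points has weight at least $1/m$.

Put $j'=\min(j_\beta,2)$. For $\beta\in D$, Lemma \ref{mel} and \eqref{row} give
\begin{equation}\label{line}
(\nu a_\beta-1)\Big(2-\frac{j'}{\nu-1}\Big)\le2A+e_\beta a_\beta.
\end{equation}
Dividing by the second factor and summing over $D$, we obtain
\begin{equation}\label{key}
2\nu(\nu-3)A\le\sum_De_\beta a_\beta.
\end{equation}

If $g_r$ is absent, then $A\ge P_r$ by \eqref{nef}, and $P_r$ involves at least two outer lines. So \eqref{b0} and \eqref{outer} give
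\begin{equation}\label{low}
A\ge\frac1m\ \text{ if }u\ge1,\qquad\text{and}\qquad A\ge\frac4{3m-1}
\end{equation}
if for some such $r$ no outer line through $r$ lies in $D(\beta)$ for an axis with $\mu_\beta=2$.

\emph{Step 4: $\nu=3$.} Let $\nu\ge4$. By Lemma \ref{oct} at most one line of $D$ has $\mu_\beta=2$.

Suppose that $d=3$. If $A\ge\frac12$, then \eqref{b0}--\eqref{b2} give $S\le3A+\frac23$. If $\frac13<A<\frac12$, they give $S\le\frac76+\frac{13}6A$. Both bounds are less than $1+3A$. So $A\le\frac13$ and $\mathcal N=\emptyset$. Now $S\le\frac76(1+A)$ gives $A\le1/(6\nu-13)$. But $u\ge1$ by \eqref{key}, so $A\ge1/m\ge1/(\nu+2)$. This is a contradiction, and hence $d\ge4$.

If $A\ge\frac12$, then \eqref{b0} and \eqref{b3} give
$$S<A+\tfrac12+\tfrac16(\nu-1)(1+4A)\le1+(\nu-1)A.$$
So $A<\frac12$ and $\mathcal N=\emptyset$. Moreover $u\ge1$ by \eqref{key}.

If $u=1$, then \eqref{key} and \eqref{low} give $2\nu(\nu-3)A\le1+A\le2\nu A$. Thus $\nu=4$ and equality holds throughout. So some $\beta$ has $\mu_\beta=e_\beta=2$ and $j_\beta=0$, contrary to Lemma \ref{mel}.

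Hence $u\ge2$, and the second bound in \eqref{low} holds. An axis with $\mu_\beta=2$ has $e_\beta\le2(\nu-2)$. So the right-hand side of \eqref{key} is at most $\frac13(1+A)(2u+\nu-2)$. Since $m\le2\nu-u$, we get
$$8\nu(\nu-3)\le(2u+\nu-2)(2\nu-u+1)\le\tfrac{25}8\nu^2.$$
Therefore $\nu=d=4$ and $A\ge4/(23-3u)\ge\frac4{17}$.

By \eqref{b0} there is now an axis $\beta_1$ with $\mu_{\beta_1}=2$, and $A\le\frac13$. Thus $u\in\{2,3\}$. Put $t=1/(m-1)=1/(7-u)\le\frac14$. Lemma \ref{mel} and \eqref{outer} give
$$6a_{\beta_1}\le3(1+A)-t(4-e_{\beta_1}),\qquad6a_\beta\le2(1+A)-t(2-e_\beta)\quad(\beta\ne\beta_1).$$
Here we used $a_{\beta_1}\le\frac23$ and $a_\beta\le\frac12$; for $\mu_\beta\ge4$ the second inequality follows directly from \eqref{b0}. Adding, we find $9A\le3-t(10-2u)\le2$. This contradicts $A\ge\frac4{17}$.

\emph{Step 5: conclusion.} We now have $\nu=d=3$ and $S=1+2A$. Suppose that all $\mu_\beta\ge3$. Then \eqref{b0} and \eqref{b2} give $A>1$, and \eqref{b0} and \eqref{b1} show that all three axes are heavy. So $G\le1$, and $N<2A$ by \eqref{S} and \eqref{nef}. This gives $3S\le3(1+A)+N<3+6A$, a contradiction. Thus some $\mu_\beta=2$.

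By Lemma \ref{hex} it remains to exclude that two axes $\beta_2,\beta_3\in D$ have poles which are not multiple. In that case every outer point has a companion for each of them.

If $\mu_{\beta_2}=2$, the outer points form two collinear triples $z_1,z_2,z_3$ and $\rho z_1,\rho z_2,\rho z_3$. After relabelling, the fibres of $\beta_3$ give $z_1-\rho z_2=z_2-\rho z_3=z_3-\rho z_1$. Then $\rho^3=1$, whereas $\rho$ is real and $\rho\ne1$. So $\mu_{\beta_2},\mu_{\beta_3}\ge3$ and $\mu_{\beta_1}=2$. By \eqref{b0} we have $a_{\beta_1}\ge\frac13(1+4A)$, and so $A\le1$ by \eqref{b1}.

If $\beta_1$ is heavy, then $\frac13(5A-1)\le N<2A-1+G$. Hence $G>\frac13$ and $m\ge5$. Now \eqref{b3} gives both $A<\frac12$ and $A>\frac12$. So $\beta_1$ is not heavy and $\mathcal N=\emptyset$. Then $A\le\frac15$, with equality only if $j_{\beta_1}=0$.

If $u\ge1$, then $m\le5$, and this contradicts \eqref{low}. If $u=0$, then \eqref{line} with $j_{\beta_2}=j_{\beta_3}=0$ gives $6A=\sum(3a_\beta-1)\le4A$, which is absurd.
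\end{proof}

Lemma \ref{two} and Propositions \ref{plus}--\ref{minus} give the following statement.

\begin{theorem}\label{indef}
If an irreducible $\vee$-system in $\C^3$ has rational weights and an indefinite canonical form, then its arrangement is one of $\Delta_6,\dots,\Delta_{11},\Delta_{13}$.
\end{theorem}

\section{Families with a fixed metric}\label{s6}

Suppose that the lines are real and that the canonical form is $h$ times a Euclidean form. We define the operators $R_\alpha$, the weights and the product using the Euclidean form, so that $\sum R_\alpha=hI$.

Fix a line $\alpha$ of weight $a$. Parametrise it by an angle $\theta$ modulo $\pi$. Let $\theta_r$ and $\theta_\beta$ be the positions of its multiple and double points, and put
$$f=\sum_r(a_r-a)\cot(\theta-\theta_r),\qquad\chi=a\sum_r\cot(\theta-\theta_r)+\sum_{\beta\in D(\alpha)}a_\beta\cot(\theta-\theta_\beta).$$
The following identity is similar in spirit to the open WDVV equations, cf. \cite{PS}.

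\begin{lemma}\label{ric}
We have $af'+f\chi=a^2-h^2$.
\end{lemma}

\begin{proof}
Let $n$ be a unit normal to $H_\alpha$, and let $x,u\in H_\alpha$ be the unit vectors at angles $\theta$ and $\theta+\pi/2$. We take the limit $\varepsilon\to0$ of the identity $(n*n,u*u)=(n*u,n*u)$ at the point $x+\varepsilon n$.

For each vertex $q\in\alpha$ consider sums over $\gamma\ni q$, $\gamma\ne\alpha$. The $\vee$-conditions give $\sum c_\gamma\gamma(n)\gamma|_{H_\alpha}=0$. They also show that $\sum c_\gamma\gamma(n)^2$ is $a_q-a$ if $q$ is multiple and $0$ if $q$ is double. Finally, $\sum c_\gamma(\gamma|_{H_\alpha})^2$ has rank at most one and trace $a_q$ or $a_\beta$ respectively. Hence
$$n*u\to fn,\qquad u*u\to hx+(f+\chi)u,\qquad(u*u,n)=\varepsilon(f'+h-a)+O(\varepsilon^2).$$
The normal component of $n*n$ is $a/\varepsilon+O(1)$, and its tangential component tends to $(h-a)x+fu$. Therefore
$$a(f'+h-a)+h(h-a)+f(f+\chi)=f^2,$$
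as required.
\end{proof}

Suppose now that the system moves in a real two-dimensional linear family with a fixed Euclidean form. The weights and $h$ are then non-zero linear functions on a plane.

\begin{lemma}\label{types}
Let $a=a_\alpha$ be not proportional to $h$, and write $a_\beta=p_\beta h+q_\beta a$ for $\beta\in D(\alpha)$. Then all $p_\beta\ne0$ and $\sum p_\beta=1$. Moreover, one of the following holds.
\begin{enumerate}
\item We have $q_\beta=p_\beta-1$ for all $\beta$, and $\nu_\alpha=d_\alpha$. The $\theta_r$ are the zeros of $\sum p_\beta\cot(\theta-\theta_\beta)$.
\item We have $q_\beta=-1-|p_\beta|$ and $2p_\beta\in\mathbb Z$ for all $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the $p_\beta$ is given by \eqref{row}. Write $f=hf_0+af_1$ and $\chi=h\chi_0+a\chi_1$, so that $\chi_0=\sum p_\beta\cot(\theta-\theta_\beta)$. Lemma \ref{ric} gives
$$f_0\chi_0=-1,\qquad f_0'+f_0\chi_1+f_1\chi_0=0,\qquad f_1'+f_1\chi_1=1.$$
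It also shows that $f_0$ and $f_1$ vanish at each $\theta_\beta$. So $p_\beta\ne0$, and the zeros of $f_0$ are exactly the $\theta_\beta$ and are simple.

For $\varphi=f_1/f_0$ we obtain
$$\varphi'=(\varphi^2-1)\chi_0,\qquad\chi_1=-f_0'/f_0-\varphi\chi_0.$$
Taking residues gives $q_\beta=-1-\varphi(\theta_\beta)p_\beta$.

If $\varphi$ is constant, then $\varphi=-1$, because $\sum(a_r-a)=h-a$. The residues of $\chi_1$ then show that the poles of $f_0$ are exactly the $\theta_r$. This gives (1).

Otherwise $(1+\varphi)/(1-\varphi)$ is a meromorphic function with logarithmic derivative $-2\chi_0$. So $2p_\beta\in\mathbb Z$ and $\varphi(\theta_\beta)=\operatorname{sign}p_\beta$. This gives (2).
\end{proof}

\begin{proposition}\label{fixed}
The arrangement of such a family is one of $\Delta_6,\dots,\Delta_9,\Delta'_{13}$.
\end{proposition}

\begin{proof}
By Proposition \ref{lin} the arrangement carries a $\vee$-system with rational weights. So by Lemma \ref{two} we may assume that $\nu_\alpha\ge3$ for all $\alpha$.

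Let $x_\alpha$ be the weights at a non-zero point of the family with $h=0$. Choose $\alpha_0$ with $|x_{\alpha_0}|$ maximal. By maximality it is of type (1) in Lemma \ref{types}, with all $p_\beta>0$. As $d=\nu\ge3$, all $p_\beta<1$.

For $\beta\in D$ we have $a_0=p'h-(1+p')a_\beta$, where $p'=p_\beta/(1-p_\beta)$. Hence $\beta$ is of type (2). So $p'\ge\frac12$, that is, $p_\beta\ge\frac13$. It follows that $d=3$ and $p_\beta=\frac13$.

Any $\gamma\in D(\beta)$ has $|x_\gamma|\ge\frac32|x_\beta|=|x_{\alpha_0}|$. So the same argument applies to $\gamma$ and gives $a_\gamma=\frac12h-\frac32a_\beta=a_0$. Then \eqref{row} gives $d_\beta=2$ and $\mu_\beta=3$. The line $\gamma\in D(\beta)\setminus\{\alpha_0\}$ is outer, so the pole of $\beta$ is a multiple point.

Thus the zeros of $\sum\cot(\theta-\theta_\beta)$ are the points $\theta_\beta+\pi/2$. This forces the three axes to be equally spaced. Each of them matches the points of two directions. So the outer points are $xz_i$, $x\in\Xi$, where $z_1,z_2,z_3$ are unit vectors with zero sum and $|\Xi|=\mu_\beta=3$.

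For the axis orthogonal to $z_i$, the point $xz_i$ has a companion exactly when $-2x\in\Xi$. Since $d_\beta=2$, this holds for two of the three values of $x$. So $\Xi$ is proportional to $\{-\frac12,1,-2\}$. An axis $g_r$ would require $\Xi=-\Xi$, so there is none. With $\alpha_0=e^1+e^2+e^3$ this is $\Delta'_{13}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\A$ be an irreducible $\vee$-system in $\C^3$. Then one of the following holds.
\begin{enumerate}
\item The arrangement of $\A$ is linearly equivalent to one of the eight arrangements \eqref{list}. The system is a member, with complex parameters, of the family of positive $\vee$-systems on this arrangement.
\item The weights of $\A$ are rational. In suitable coordinates the covectors and multiplicities are real and the canonical form is positive definite. The arrangement is projectively rigid and carries only finitely many $\vee$-systems up to scaling.
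\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the arrangement is not in \eqref{list}, and consider the family $R(b)$, $b\in K$, of Proposition \ref{lin}. By Proposition \ref{hodge} and Theorem \ref{indef} its generic rational members are real with a definite form. The real structure on $\mathbb P(V)$ is the same for all of them, since the arrangement is irreducible.

For these members $\tr(R_\alpha(b)R_\beta(b))=b_\alpha b_\beta\cos^2\theta_{\alpha\beta}$, where $\theta_{\alpha\beta}$ is the angle between the lines. The left-hand side is a quadratic form in $b$. By density it is bounded by $|b_\alpha b_\beta|$ on the real points of $K$, so it is a constant multiple of $b_\alpha b_\beta$. Hence near a generic rational point all angles are constant. So the canonical form is constant there up to scale.

Proposition \ref{fixed} now gives $\dim K=1$. Since $\sum a_\alpha=3$, the weights of $\A$ are rational, and $\A$ itself is real and definite. Rigidity was proved in Proposition \ref{rigid}.

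This argument applies to every $\vee$-system on the same arrangement. Their weight vectors form a constructible set of rational points, which must be finite. By Lemma \ref{inj} the weights determine the system up to scaling. This proves (2).

Suppose now that the arrangement is in \eqref{list}. These arrangements are restrictions of Coxeter arrangements, so they carry positive $\vee$-systems \cite{FV07,FV08}. By the description of moduli in \cite{BPV}, the weights of the positive systems fill an open subset of the real solutions of \eqref{row}. By Lemma \ref{inj} their operators $R_\alpha$ are linear functions of the weights. The operators of $\A$ are the values of the same functions at its complex weights. This proves (1).
\end{proof}

Restrictions of Coxeter arrangements are free \cite{OT}, so we obtain the following case of the Feigin--Veselov conjecture.

\begin{corollary}
Let $\A$ be an irreducible $\vee$-system in $\C^3$. Suppose that it has an isotropic covector, or has an irrational weight, or is real with an indefinite canonical form, or admits a non-trivial deformation with the same matroid. Then its arrangement is in \eqref{list}. In particular it is free and has at most $13$ planes.
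\end{corollary}

\begin{corollary}
Suppose that all weights of an irreducible $\vee$-system in $\C^3$ have positive real part. Then its arrangement is that of a positive $\vee$-system. In particular the results of \cite{BPV,BV,bound} apply to it.
\end{corollary}

\begin{proof}
In case (1) of Theorem \ref{main} there is nothing to prove. In case (2) the weights are positive rational numbers and the form is positive definite, so the multiplicities are positive.
\end{proof}

\end{document}
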